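\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\kw}{kw}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
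\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tens}{tens}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\jJ}{J}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Kac--Wakimoto fractions and associated varieties]{Kac--Wakimoto fractions and associated varieties in the category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bK$ be the complexified Grothendieck group of the integral category $\cO$ for $\fgl(m|n)$. We prove the conjecture of Hoyt, Penkov and Serganova which describes the socle filtration and the tensor filtration of the $\fsl(\infty)$-module $\bK$ by the vanishing of Duflo--Serganova functors. More generally, for each closed invariant subset $Z$ of the self-commuting cone we determine the subspace of $\bK$ spanned by the modules whose associated variety lies in $Z$. It is generated by the Kac--Wakimoto fractions whose tail and atypicality satisfy an explicit condition. The same results hold for the parabolic categories $\cO$, in particular for the finite-dimensional modules.
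\end{abstract}

\subjclass[2020]{17B10, 17B55, 17B65.}
\keywords{General linear Lie superalgebra, category $\cO$, Duflo--Serganova functor, associated variety, Grothendieck group, socle filtration}

\maketitle

\section{Introduction}
Let $\fg=\fgl(m|n)$ with its usual grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Set $G_0:=GL(m)\times GL(n)$ and let $W$ be its Weyl group. We write $\cO$ for the integral BGG category of $\fg$ and $\bK$ for its complexified Grothendieck group, see~\ref{notation}.

\subsection{A brief history of the problem}\label{history}
In 2003 J.~Brundan~\cite{B} used translation functors to relate $\cO$ to the Lie algebra $\fsl(\infty)$. These functors make $\bK$ an $\fsl(\infty)$-module, and the Verma modules span a copy of $\bV^{\otimes m}\otimes\bV_*^{\otimes n}$, where $\bV,\bV_*$ are the natural and the conatural module. For $mn\neq 0$ this is a proper submodule of $\bK$.

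In 2005 M.~Duflo and V.~Serganova~\cite{DS} attached a functor $\DS_x$ to each point of the cone $X:=\{x\in\fg_{-1}\oplus\fg_1\,|\ [x,x]=0\}$. They defined the \emph{associated variety} of a module $M$ by
$$X_M:=\{x\in X\,|\ \DS_x(M)\neq 0\}.$$
For finite-dimensional modules, the ring of supercharacters was described by A.~Sergeev and A.~Veselov~\cite{SV}, and the map $\ds_x$ induced by $\DS_x$ on this ring was studied by C.~Hoyt and S.~Reif~\cite{HR}. For $M\in\cO$, K.~Coulembier and V.~Serganova~\cite{CS} showed that $X_M$ is trivial exactly when $M$ has finite projective dimension.

The structure of the $\fsl(\infty)$-module $\bK$ was found by C.~Hoyt, I.~Penkov and V.~Serganova~\cite{HPS}. They computed the socle filtration $\soc^0\bK\subset\soc^1\bK\subset\ldots$ and introduced the tensor filtration $\tens^0\bK\subset\tens^1\bK\subset\ldots$, see~\ref{filtrations}. Both are defined in terms of $\fsl(\infty)$ alone.

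\subsection{The Hoyt--Penkov--Serganova conjecture}\label{conjecture}
For a $G_0$-stable subset $Z\subset X$ containing $0$ we set
$$\bK(Z):=\text{the span of the classes of all $M\in\cO$ with $X_M\subset Z$}.$$
This is an $\fsl(\infty)$-submodule of $\bK$. Consider the sets
$$Z_k:=\{x\in X\,|\ \rank x\leq k\},\qquad Z_k^-:=Z_k\cup(X\setminus\fg_{-1}).$$
The inclusion $X_M\subset Z_k^-$ means that $\DS_x(M)=0$ for all $x\in\fg_{-1}$ of rank greater than $k$. It is conjectured in~\cite{HPS} that
\begin{equation}\label{HPSconj}
\bK(Z_k)=\soc^k\bK,\qquad\qquad \bK(Z^-_k)=\tens^k\bK.
\end{equation}
The case $k=0$ and the inclusion $\soc^k\bK\subset\bK(Z_k)$ follow from~\cite{CS} and~\cite{HPS}. For the summand of $\bK$ formed by the finite-dimensional modules, \cite{HPS} also contains a weaker form of the second equality, in which the functors $\DS_x$ are replaced by the maps $\ds_x$.

We prove~(\ref{HPSconj}) for all $m,n,k$ in Theorem~\ref{thmHPS}. In Corollary~\ref{corpar} we obtain the same equalities for the finite-dimensional modules and for the parabolic categories $\cO$.

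\subsection{Kac--Wakimoto fractions}\label{overview}
Both equalities are deduced from a description of $\bK(Z)$ for all closed $Z$. We identify the class of $M\in\cO$ with its supercharacter multiplied by the Weyl superdenominator. Let $S$ be a set of pairwise orthogonal positive odd roots and let $\nu$ be an integral weight with $(\nu|S)=0$. We call
$$\kw(\nu,S):=\frac{e^{\nu}}{\prod_{\beta\in S}(1-e^{-\beta})}$$
a \emph{Kac--Wakimoto fraction}, since the character formulas of~\cite{KW} are alternating sums of such expressions. Its \emph{tail} is $|S|$ and its \emph{type} is the pair $(|S|,\at\nu)$, where $\at\nu$ is the atypicality of $\nu$. By Theorem~\ref{thmspan} these fractions span $\bK$.

The $G_0$-orbits in $X$ are the sets $X_{p,q}$, $p+q\leq\min(m,n)$, of elements whose components in $\fg_1$ and $\fg_{-1}$ have ranks $p$ and $q$. Let $P(Z)$ be the set of pairs $(s,r)$ such that $Z$ contains $s+1$ consecutive orbits of rank $r$, that is
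\begin{equation}\label{run}
X_{p,q+s},\ X_{p+1,q+s-1},\ \ldots,\ X_{p+s,q}\subset Z\quad\text{for some $p,q\geq 0$ with $p+q+s=r$}.
\end{equation}
Our main result, Theorem~\ref{thmmain}, reads as follows.

\begin{quote}
\emph{If $Z$ is closed, then the $\fsl(\infty)$-module $\bK(Z)$ is generated by the Kac--Wakimoto fractions whose type lies in $P(Z)$.}
\end{quote}
The theorem also gives linear equations for $\bK(Z)$.

\subsection{Method of proof}\label{method}
The starting point is an idea of M.~Gorelik and Th.~Heidersdorf~\cite{GH}, which builds on work of C.~Gruson and V.~Serganova~\cite{GS}. In the finite-dimensional case they replace the basis of simple modules by a basis of Euler characters. Each Euler supercharacter is proportional to the alternating sum over $W$ of one fraction $\kw(\nu,S)$, with $S$ contained in a base, and $\ds_x$ acts on it by cutting the tail. We drop the sum over $W$. A single fraction with $S$ in a base is the class of a parabolically induced module, and the cutting of the tail becomes a residue. Two further ingredients are needed.

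First, most sets $S$ do not lie in a base. For such $S$ there is no induced module at hand. Moreover, if $x$ is a sum of root vectors for $S$, one cannot in general compute $\sch\DS_x(M)$ weight by weight, because the relevant subspaces of $M$ may be infinite-dimensional. We show that $\bK(Z)$ is $W$-stable, which allows us to move $S$ into a base. The proof uses twisting functors and a lemma on the vanishing of $\DS_x$ in families. The same lemma, applied to Zuckerman functors, gives the parabolic case.

Second, the maps $\ds_x$ see the tail but not the atypicality, so they cannot detect the socle filtration. We use the derivatives of the supercharacter in the directions of $S$ as well. The root vectors for $\pm S$ act on suitable pieces of $M\otimes\Lambda^i(\fu^-)$, where $\fu^-$ is a nilradical, through an exterior algebra. A non-zero mixed derivative then forces a family of consecutive orbits to meet $X_M$. On the $\fsl(\infty)$-side the same derivative is a contraction of tensors.

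\subsection{Structure of the article}
Section~\ref{sec:prel} contains the background. Twisting and Zuckerman functors are treated in Section~\ref{sec:functors}. In Section~\ref{sec:kw} we show that the Kac--Wakimoto fractions span $\bK$. The description of $\bK(Z)$ is obtained in Section~\ref{sec:main}, except for Proposition~\ref{propupper}, whose proof occupies Section~\ref{sec:upper}. The equalities~(\ref{HPSconj}) are deduced in Section~\ref{sec:filt}. Appendix~\ref{sec:app} contains the required lemma on exterior algebras.

\subsection{Index of definitions and notation}
All vector spaces are complex, and $0\in\N$.

\begin{center}
\begin{tabular}{lr}
$X$, $X_M$ & \ref{history}\\
$\bK(Z)$, $Z_k$, $Z_k^-$ & \ref{conjecture}\\
$\kw(\nu,S)$, tail, type, $X_{p,q}$, $P(Z)$ & \ref{overview}\\
labels, iso-set, $\at\nu$, $\Sigma$, $\rho$, $\rho'$, $\cO$, $\bK$ & \ref{notation}\\
$D$, $\cR$, $[M]$, $\Sigma'$-expansion & \ref{numerators}\\
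$\soc^k$, $\tens^k$ & \ref{filtrations}\\
$\cO^{\fl}$, $\bK^{\fl}$, $\bK^{\fl}(Z)$, $\jJ_{\fl}$ & \ref{zuckerman}\\
$M_{\Sigma'}(\nu,S)$ & \ref{induced}\\
$\theta^c_A$, $\bT_A$, $\res_A$ & \ref{residues}\\
separated presentation, $\tr_B$, regular fraction & \ref{contractions}
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}\label{notation}
Let $\fh$ be the diagonal Cartan subalgebra and let $\Lambda\subset\fh^*$ be the lattice with the basis $\varepsilon_1,\ldots,\varepsilon_m,\delta_1,\ldots,\delta_n$. This basis is orthogonal, with $(\varepsilon_i|\varepsilon_i)=1$ and $(\delta_j|\delta_j)=-1$. We call its elements \emph{vertices}. The \emph{label} of $\nu\in\Lambda$ at a vertex $v$ is the integer $(\nu|v)$. The parity $p(\nu)$ is the sum of the coefficients of the $\delta_j$ modulo $2$.

Let $\Delta_0^+$ be the standard set of positive even roots and let $\Delta_1^+:=\{\varepsilon_i-\delta_j\}$ be the set of roots of $\fg_1$. We denote the corresponding base by $\Sigma$ and set $\rho:=\sum_i(m+1-i)\varepsilon_i-\sum_j j\delta_j$. By a \emph{base} we always mean a base $\Sigma'$ whose set of positive even roots is $\Delta_0^+$. Such a base is given by a word in the letters $\varepsilon,\delta$; the difference of two vertices is positive if the first one precedes the second one. We let $\rho'$ be the sum of $\rho$ and of all roots in $\Delta_1^+$ which are negative for $\Sigma'$. Then $(\rho'|\beta)=0$ for each odd $\beta\in\Sigma'$.

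An \emph{iso-set} is a subset of $\Delta_1^+$ consisting of pairwise orthogonal roots. If $\varepsilon_i-\delta_j$ is viewed as an edge joining $\varepsilon_i$ and $\delta_j$, then an iso-set is a set of disjoint edges. One has $(\nu|\beta)=0$ if and only if $\nu$ has equal labels at the two ends of $\beta$. The \emph{atypicality} $\at\nu$ is the largest cardinality of an iso-set orthogonal to $\nu$.

The category $\cO$ consists of the $\fg$-modules $M$ with weights in $\Lambda$ which lie in the BGG category of $\fg_0$ and in which $M_\nu$ has parity $p(\nu)$. Without the last condition one gets the direct sum of $\cO$ and its parity shift. Hence $\bK:=\C\otimes K_0(\cO)$ is the reduced Grothendieck group $\bK_{m|n}$ of~\cite{HPS}.

\subsection{The $\DS$-functor}\label{DSfacts}
For $x\in X$ one sets $\DS_x(M):=\operatorname{Ker}_Mx/xM$. We will use the following facts, see~\cite{DS},~\cite{GHSS}.

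\begin{enumerate}
\item If $\DS_x$ vanishes on two terms of a short exact sequence, then it vanishes on the third one. If it vanishes on $M$, then it vanishes on every direct summand of $M\otimes E$, for any $\C x$-module $E$.
\item If $M$ is induced from a subalgebra $\fq$, then $X_M\subset\fq$. (For $x\notin\fq$ the module $M$ is free over $\C[x]/(x^2)$ by the PBW theorem.)
\item The sets $X_{p,q}$ are the $G_0$-orbits in $X$. The closure of $X_{p,q}$ is the union of the $X_{p',q'}$ with $p'\leq p$, $q'\leq q$. The elements of $X_{p,q}$ have rank $p+q$.
\item If $M$ is a highest weight module for $\Sigma'$ with highest weight $\nu-\rho'$, then $\rank x\leq\at\nu$ for all $x\in X_M$.
\end{enumerate}

\subsection{Numerators}\label{numerators}
Set
$$D:=e^{\rho}\,\frac{\prod_{\alpha\in\Delta_0^+}(1-e^{-\alpha})}{\prod_{\beta\in\Delta_1^+}(1-e^{-\beta})},\qquad
\cR:=\prod_{\beta\in\Delta_1^+}(1-e^{-\beta})^{-1}\cdot\C[\Lambda].$$
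One has $wD=\sgn(w)D$ for $w\in W$. Replacing $\rho,\Delta_1^+$ by $\rho'$ and the positive odd roots of $\Sigma'$ changes $D$ at most by a sign.

A module $M\in\cO$ has finite length over $\fg_0$, so $\sch M=\sum(-1)^{p(\nu)}\dim M_\nu\, e^\nu$ is a rational function with the denominator $\prod_{\Delta_0^+}(1-e^{-\alpha})$. We identify the class of $M$ with
$$[M]:=D\cdot\sch M\in\cR$$
and view $\bK$ as a subspace of $\cR$.

For each base $\Sigma'$ these rational functions have a \emph{$\Sigma'$-expansion}, which is a series supported on finitely many sets of the form $\mu-\N\Sigma'$. The $\Sigma'$-expansion of $\sch M$ is the series $\sch M$ itself, for every $\Sigma'$.

\subsection{The action of $\fsl(\infty)$}\label{action}
Let $\bV$ and $\bV_*$ have the dual bases $\{v_a\}_{a\in\Z}$ and $\{w_a\}_{a\in\Z}$. The matrix units act by $E_{ab}v_b=v_a$ and $E_{ab}w_a=-w_b$. If $\nu$ has the labels $a_i$ at $\varepsilon_i$ and $b_j$ at $\delta_j$, we write
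$$e^\nu=v_{a_1}\otimes\ldots\otimes v_{a_m}\otimes w_{b_1}\otimes\ldots\otimes w_{b_n}.$$
In this way $\fsl(\infty)$ acts on all formal sums $\sum c_\nu e^\nu$. We embed $\cR$ into the space of formal sums by the $\Sigma$-expansion. Since $\Delta_1^+$ is $W$-stable, $W$ acts on $\cR$ by permutations of the tensor factors.

The natural $\fg$-module has the supercharacter $\sum e^{\varepsilon_i}-\sum e^{\delta_j}$, and the multiplication by it is the operator $\sum_aE_{a+1,a}$. The dual module gives $\sum_aE_{a,a+1}$. Two Verma modules have the same central character if and only if their classes have the same $\fsl(\infty)$-weight. Therefore the translation functors act on $\bK$ by the operators $E_{a+1,a}$ and $E_{a,a+1}$. This is the action of~\cite{B},~\cite{HPS}. By~\ref{DSfacts}~(i), each $\bK(Z)$ is a submodule.

\subsubsection{}\label{traceless}
By~\cite{PS}, the common kernel of all contractions in $\bV^{\otimes p}\otimes\bV_*^{\otimes q}$ is a direct sum of simple modules $\bV^{\lambda,\mu}$, where $\lambda,\mu$ are partitions of $p,q$. The elements of this kernel are called \emph{traceless}. Define the \emph{norm} of an $\fsl(\infty)$-weight as the sum of the absolute values of its coordinates. The weights of $\bV^{\lambda,\mu}$ have norm at most $p+q$. Among them are the weights of the monomials with $p+q$ distinct labels.

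Note that the weight of $e^\nu$ has norm $m+n-2\at\nu$.

\subsubsection{}\label{filtrations}
A \emph{tensor module} is a subquotient of a finite direct sum of modules $\bV^{\otimes p}\otimes\bV_*^{\otimes q}$, see~\cite{DPS}. For a module $\mathbf N$ of finite length we set $\soc^{-1}\mathbf N=\tens^{-1}\mathbf N=0$. Then $\soc^k\mathbf N/\soc^{k-1}\mathbf N$ is the socle of $\mathbf N/\soc^{k-1}\mathbf N$, and $\tens^k\mathbf N/\tens^{k-1}\mathbf N$ is the largest tensor submodule of $\mathbf N/\tens^{k-1}\mathbf N$.

We need one result of~\cite{HPS}, Section~4: the module $\bK$ has finite length, and $\soc^k\bK/\soc^{k-1}\bK$ is a direct sum of modules $\bV^{\lambda,\mu}$ with $|\lambda|=m-k$ and $|\mu|=n-k$.

\section{Twisting functors and Zuckerman functors}\label{sec:functors}
In this section $Z$ is a $G_0$-stable subset of $X$ containing $0$. It need not be closed.

\subsection{}\label{lemfamily}
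\begin{lem}
Let $M$ be a $\fg$-module of at most countable dimension. Let $\xi:Y\to X$ be a morphism from an affine variety such that $\xi(Y)\cap X_M=\emptyset$. Then $\C[Y]\otimes M$ is acyclic with respect to the differential $\xi\in\C[Y]\otimes\fg$.
\end{lem}
\begin{proof}
We use the countability argument familiar from Dixmier's version of Schur's lemma. Let us show that $N\otimes_{\C}M$ is acyclic for each finitely generated $\C[Y]$-module $N$, by induction on $\dim\supp N$. Taking a prime filtration we may assume that $N=\C[Y]/\fp$ for a prime ideal $\fp$. If $\fp$ is maximal, the claim is our assumption.

Otherwise take a non-zero $a\in N$. By induction $(N/aN)\otimes M$ is acyclic, so $a$ acts bijectively on the homology of $N\otimes M$. This homology is thus a vector space over the fraction field of $N$. The field has uncountable dimension over $\C$, whereas the dimension of $N\otimes M$ is at most countable. Hence the homology is zero.
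\end{proof}

\subsection{Syzygies}\label{syzygies}
Let $M_0$ be the Verma $\fg_0$-module of highest weight $0$. Every $M\in\cO$ is, as a $\fg_0$-module, a quotient of $M_0\otimes F$ for some finite-dimensional $G_0$-module $F$, see~\cite{Hu}. This gives an exact sequence in $\cO$
$$0\to\Omega M\to Q\to M\to 0,\qquad Q=\cU(\fg)\otimes_{\cU(\fg_0)}(M_0\otimes F).$$
By~\ref{DSfacts}, $X_Q\subset\{0\}$, and $X_M\subset Z$ implies $X_{\Omega M}\subset Z$. As a $\fg_0$-module, $Q$ is the tensor product of $M_0$ and a finite-dimensional module. In particular, the negative even root vectors act injectively on $Q$ and on $\Omega M$.

\subsection{Twisting functors}
Let $\alpha$ be a simple root of $\fg_0$ with the reflection $s_\alpha$, and let $y\in\fg_{-\alpha}$ be non-zero. The powers of $y$ form an Ore subset of $\cU(\fg)$. We denote the localization of a module $M$ by $M_y$.

Assume that $M\in\cO$ and that $y$ acts injectively on $M$. Let $T_\alpha M$ be the twist of $M_y/M$ by an element of $G_0$ representing $s_\alpha$. This is Arkhipov's twisting functor; for superalgebras see~\cite{CM}. The construction commutes with the restriction to $\fg_0$. For $\fg_0$ it is known~\cite{AS} that $T_\alpha$ preserves the BGG category, that its higher derived functors vanish on the modules without $y$-torsion, and that it maps a Verma module of highest weight $\lambda$ to a module having the character of the Verma module of highest weight $s_\alpha\lambda-\alpha$. Therefore $T_\alpha M\in\cO$ and $\ch T_\alpha M=-s_\alpha(\ch M)$ as rational functions. This gives
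\begin{equation}\label{twistclass}
[T_\alpha M]=s_\alpha[M].
\end{equation}

\subsubsection{}\label{propW}
\begin{prop}
The subspace $\bK(Z)\subset\cR$ is $W$-stable. In particular, $\bK=\bK(X)$ is $W$-stable.
\end{prop}
\begin{proof}
By~\ref{syzygies}, $\bK(Z)$ is spanned by the classes of modules $M$ such that $X_M\subset Z$ and $y$ acts injectively on $M$. In view of~(\ref{twistclass}) it is enough to check that $X_{T_\alpha M}\subset Z$ for such $M$. Since $Z$ is $G_0$-stable, this follows from~\ref{DSfacts}~(i) once we know that $\DS_x(M_y)=0$ for each $x\in X\setminus Z$.

Set $x(t):=\exp(t\ad y)x$. This is a polynomial curve in $X\setminus Z$. Consider $M_y[t]=\C[t]\otimes M_y$ with the differential $x(t)$. By Lemma~\ref{lemfamily} the subcomplex $M[t]$ is acyclic. The operator $\tilde y:=y-\frac{d}{dt}$ commutes with $x(t)$. It is invertible on $M_y[t]$ and locally nilpotent on $(M_y/M)[t]$. Hence $M_y[t]$ is the increasing union of the acyclic subcomplexes $\tilde y^{-j}M[t]$, so it is acyclic. The exact sequence
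$$0\to M_y[t]\overset{t}{\longrightarrow}M_y[t]\to M_y\to 0$$
now gives $\DS_x(M_y)=0$.
\end{proof}

\subsection{Zuckerman functors}\label{zuckerman}
Let $\fl\supset\fh$ be a standard Levi subalgebra of $\fg_0$, with the group $L\subset G_0$ and the Weyl group $W_\fl$. The parabolic category $\cO^\fl$ consists of the modules in $\cO$ which are locally finite over $\fl$. For $\fl=\fg_0$ these are the finite-dimensional modules. We define $\bK^\fl$ and $\bK^\fl(Z)$ as before, with $\cO^\fl$ in place of $\cO$, and set $\jJ_\fl:=\sum_{w\in W_\fl}\sgn(w)w$.

View the elements of $\C[L]\otimes M$ as maps $\varphi:L\to M$. Let $\fl$ act on this space by the tensor product of the left regular action and the action on $M$. The formula
$$(x*\varphi)(g):=(\Ad(g)x)\,\varphi(g)$$
defines an action of $\fg$ commuting with this action of $\fl$. Thus $\fg$ acts on the standard complex $C_\bullet(M)$ for the relative homology
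$$\Gamma_i(M):=H_i(\fl,\fh;\C[L]\otimes M),\qquad 0\leq i\leq\dim\fl/\fh .$$
As a $\fg_0$-module, $\Gamma_i(M)$ is the derived Zuckerman module of degree $\dim\fl/\fh-i$ in the realization of Duflo and Vergne~\cite{DV}. By the classical theory (see~\cite{EW}), for $M\in\cO$ one has $\Gamma_i(M)\in\cO^\fl$ and $\sum_i(-1)^i\ch\Gamma_i(M)=\sum_{w\in W_\fl}w(\ch M)$ as rational functions. This means that
\begin{equation}\label{zuckclass}
\sum_i(-1)^i[\Gamma_i(M)]=\jJ_\fl[M].
\end{equation}
For $\fl=\fg_0$ the Zuckerman functor was used in~\cite{HPS} to project $\bK$ onto $\bK^{\fg_0}$.

\subsubsection{}\label{proppar}
\begin{prop}
One has $\bK^\fl(Z)=\bK^\fl\cap\bK(Z)=\jJ_\fl\bK(Z)$.
\end{prop}
\begin{proof}
The characters of parabolic Verma $\fg_0$-modules are $W_\fl$-invariant, so $\jJ_\fl$ acts on $\bK^\fl$ by the scalar $|W_\fl|$. Hence $\bK^\fl(Z)\subset\bK^\fl\cap\bK(Z)\subset\jJ_\fl\bK(Z)$. It remains to show that $\jJ_\fl\bK(Z)\subset\bK^\fl(Z)$.

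Let $Q$ be as in~\ref{syzygies}. As an $\fl$-module, $\C[L]\otimes Q$ is a direct sum of modules $M_\fl\otimes E$, where $M_\fl$ is the Verma $\fl$-module of highest weight $0$ and $\dim E<\infty$. The space $H_i(\fl,\fh;M_\fl\otimes E)$ is the zero weight space of $H_i(\fn_\fl,E)$, where $\fn_\fl$ is the nilradical of the Borel subalgebra of $\fl$. By Kostant's theorem it vanishes for $i>0$. Thus for $i>0$ one has $\Gamma_i(Q)=0$ and $\Gamma_i(\Omega M)\cong\Gamma_{i+1}(M)$. Iterating $\Omega$ we see that $\bK(Z)$ is spanned by the classes of modules $M$ with $X_M\subset Z$ and $\Gamma_i(M)=0$ for all $i>0$.

For such $M$ one has $\jJ_\fl[M]=[\Gamma_0(M)]$ by~(\ref{zuckclass}). Take $x\in X\setminus Z$. By Lemma~\ref{lemfamily}, $\DS_x(\C[L]\otimes M)=0$. Each $\fg$-module $C_i(M)$ is a direct summand of a finite sum of copies of $\C[L]\otimes M$, so $\DS_x(C_i(M))=0$. Since $C_\bullet(M)$ is a finite resolution of $\Gamma_0(M)$, we obtain $\DS_x(\Gamma_0(M))=0$.
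\end{proof}

\section{Kac--Wakimoto fractions, residues and contractions}\label{sec:kw}

\subsection{Induced modules}\label{induced}
Let $S$ be an iso-set contained in a base $\Sigma'$ and let $(\nu|S)=0$. Let $\fq$ be the sum of the Borel subalgebra of $\Sigma'$ and the root spaces $\fg_{-\beta}$, $\beta\in S$. Since $(\nu-\rho'|S)=0$, the parabolic subalgebra $\fq$ has a one-dimensional module of weight $\nu-\rho'$. We denote the induced $\fg$-module by $M_{\Sigma'}(\nu,S)$. The PBW theorem gives
\begin{equation}\label{indclass}
[M_{\Sigma'}(\nu,S)]=\pm\kw(\nu,S).
\end{equation}

Let $\gamma\in\Sigma'$ be an odd root with $(\gamma|S)=0$ and $(\nu|\gamma)\neq 0$, and let $\Sigma''$ be obtained from $\Sigma'$ by the odd reflection in $\gamma$. Then
\begin{equation}\label{oddrefl}
M_{\Sigma'}(\nu,S)\cong M_{\Sigma''}(\nu,S),
\end{equation}
since both modules are induced from the same simple two-dimensional module over $\fq+\fg_{-\gamma}$.

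\subsection{Residues}\label{residues}
For $\beta\in\Delta_1^+$, an iso-set $A$ and $c\in\Z$ we set
$$\theta_\beta^c:=\frac{e^{c\beta}}{1-e^{-\beta}},\qquad\theta^c_A:=\prod_{\beta\in A}\theta^c_\beta .$$
Note that $e^{a\beta}$ is the tensor $v_a\otimes w_a$ placed at the ends of $\beta$. The $\Sigma'$-expansion of $\theta^c_\beta$ is
\begin{equation}\label{thetaexp}
\sum_{a\leq c}v_a\otimes w_a\ \text{ if $\beta$ is positive for $\Sigma'$},\qquad
-\sum_{a>c}v_a\otimes w_a\ \text{ otherwise}.
\end{equation}
Let $\bT_A$ be the ring of Laurent polynomials in the variables $e^v$, where $v$ runs through the vertices not covered by $A$. As in~\ref{action} we identify it with $\bV^{\otimes(m-|A|)}\otimes\bV_*^{\otimes(n-|A|)}$.

For $f\in\cR$ let $\res_Af$ be the restriction of $f\cdot\prod_{\beta\in A}(1-e^{-\beta})$ to the subtorus given by the equations $e^\beta=1$, $\beta\in A$. This makes sense because $\Delta_1^+\cap\Z A=A$. On this subtorus the variables at the two ends of $\beta\in A$ coincide; we denote their common value by $z_\beta$. For $g\in\bT_{A'}$ one has
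\begin{equation}\label{cut}
\res_A(\theta^c_{A'}g)=\begin{cases}\theta^c_{A'\setminus A}\,g&\text{if }A\subset A',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Up to the non-zero factor $\res_AD$, the function $\res_A[M]$ is the restriction of $\sch M$ to the subtorus. So $\res_A$ plays the role of $\ds_x$, and~(\ref{cut}) is the counterpart of the tail-cutting formula of~\cite{GH}.

\subsection{}\label{thmspan}
\begin{thm}
For $f\in\cR$ and $c\in\Z$ the following conditions are equivalent:
\begin{enumerate}
\item $f\in\bK$;
\item for each $\beta\in\Delta_1^+$ the function $\res_{\{\beta\}}f$ does not depend on $z_\beta$;
\item $f=\sum_A\theta^c_Af_A$ with $f_A\in\bT_A$, where $A$ runs through the iso-sets;
\item $f$ is a linear combination of Kac--Wakimoto fractions.
\end{enumerate}
The elements $f_A$ in \textup{(iii)} are uniquely determined by $f$ and $c$.
\end{thm}
\begin{proof}
Take $M\in\cO$. Each string $\mu+\Z\beta$ contains finitely many weights of $M$, since the centre of $\fg_0$ has finitely many weights on $M$. The corresponding weight spaces form a finite-dimensional module over the copy of $\fsl(1|1)$ generated by $\fg_{\pm\beta}$. Its superdimension is zero unless $(\mu|\beta)=0$. As $(\mu|\beta)$ is the exponent of $z_\beta$ in the restriction of $e^\mu$, the restriction of $\sch M$ to $\{e^\beta=1\}$ does not depend on $z_\beta$. The same is true for $\res_{\{\beta\}}D$, because
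$$D=\prod_ie^{(n+1)\varepsilon_i}\prod_je^{-n\delta_j}\cdot
\frac{\prod_{i<i'}(e^{\varepsilon_i}-e^{\varepsilon_{i'}})\prod_{j<j'}(e^{\delta_j}-e^{\delta_{j'}})}{\prod_{i,j}(e^{\varepsilon_i}-e^{\delta_j})}.$$
Hence (i) implies (ii).

Let $f\neq 0$ satisfy (ii), and let $s$ be the largest cardinality of an iso-set with a non-zero residue. Take $A$ with $|A|=s$. The denominator of $\res_Af$ divides the product of the restrictions of $1-e^{-\gamma}$, $\gamma\in\Delta_1^+\setminus A$. By (ii), $\res_Af$ does not depend on the $z_\beta$, $\beta\in A$, so the factors for which $\gamma$ has a common vertex with $A$ cancel. The remaining factors cancel since $\res_{A\cup\{\gamma\}}f=0$. Thus $\res_Af\in\bT_A$. By~(\ref{cut}), the function $f-\sum_{|A|=s}\theta_A^c\res_Af$ satisfies (ii) and has zero residue for all iso-sets of cardinality at least $s$. Induction on $s$ gives (iii).

The uniqueness also follows from~(\ref{cut}): if $A$ is maximal with $f_A\neq 0$, then $\res_Af=f_A$, so $f\neq 0$.

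Clearly (iii) implies (iv). Finally, an iso-set of cardinality $s$ is $W$-conjugate to a subset of the base $\varepsilon^{m-s}(\varepsilon\delta)^s\delta^{n-s}$. Therefore (iv) implies (i) by~(\ref{indclass}) and Proposition~\ref{propW}.
\end{proof}

\subsubsection{Remark}
Condition (ii) is the supersymmetry condition of~\cite{SV}, without $W$-invariance. Modules with the classes $\pm\kw(\nu,S)$ for arbitrary $S$ were constructed in a different way by I.~Musson~\cite{Mu}.

\subsection{Contractions}\label{contractions}
We call a presentation $f=\sum_A\theta_A^cf_A$ \emph{separated} if the tensors $f_A$ involve only $v_a,w_a$ with $a>c$. For $a>c$ one has
\begin{equation}\label{cutoff}
\theta^a_\beta=\theta^c_\beta+\sum_{c<a'\leq a}e^{a'\beta}.
\end{equation}
Hence each Kac--Wakimoto fraction, and so each $f\in\bK$, has a separated presentation for all $c\ll 0$.

Let $A,B$ be iso-sets without common vertices. We denote by $\tr_B:\bT_A\to\bT_{A\cup B}$ the contraction along all edges of $B$. It maps $e^\nu$ to zero unless $(\nu|B)=0$, and in that case it erases the tensor factors at the ends of these edges. The map $\tr_\emptyset$ is the identity.

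We call $\kw(\nu,S)$ \emph{regular} if the labels of $\nu$ at the vertices $\varepsilon_i$ not covered by $S$ are pairwise distinct, and the same holds for the $\delta_j$. The pairs of uncovered vertices with equal labels then form an iso-set of cardinality $\at\nu-|S|$.

\subsubsection{}\label{lemgen}
\begin{lem}
Assume that $g\in\bT_A$ involves only labels greater than $c$ and that $\tr_Bg=0$ whenever $|B|>b$. Then $\theta^c_Ag$ lies in the $\fsl(\infty)$-module generated by the regular fractions $\kw(\nu,A)$ with $\at\nu\leq|A|+b$.
\end{lem}
\begin{proof}
In this proof all tensors have labels greater than $c$. We use only the copy of $\fsl(\infty)$ generated by the $E_{aa'}$ with $a,a'>c$, which annihilates $\theta_A^c$. Call a monomial $e^\mu\in\bT_A$ regular if $\theta^c_Ae^\mu$ is regular. It suffices to show that $g$ lies in the module generated by the regular monomials with at most $b$ pairs of equal labels.

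We use induction on $b$, starting from $b=-1$, when $g=0$. For $|B|=b$ the tensor $\tr_Bg$ is traceless. Consider a regular monomial whose pairs of equal labels form the set $B$. It is annihilated by $\tr_{B'}$ for all other $B'$ of cardinality $b$, and $\tr_B$ maps it to a monomial with distinct labels. Every monomial with distinct labels is obtained in this way, and by~\ref{traceless} such monomials generate the module of traceless tensors. Hence the module generated by the regular monomials with exactly $b$ pairs contains an element $g'$ such that $\tr_Bg'=\tr_Bg$ for all $B$ of cardinality $b$. The induction hypothesis applies to $g-g'$.
\end{proof}

\section{The subspaces $\bK(Z)$}\label{sec:main}

\subsection{The set $P(Z)$}\label{Pclosed}
Recall the definition~(\ref{run}). If $(s,r)\in P(Z)$ and $s>0$, then $(s-1,r)\in P(Z)$. If $(s,r)\in P(Z)$, $r>s$ and $Z$ is closed, then $(s,r-1)\in P(Z)$, since by~\ref{DSfacts}~(iii) we may decrease $p$ or $q$ in~(\ref{run}). Thus for closed $Z$
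\begin{equation}\label{ideal}
(s,r)\in P(Z),\quad 0\leq s'\leq s,\quad s'\leq r'\leq r\quad\Longrightarrow\quad(s',r')\in P(Z).
\end{equation}

The following theorem will be proved in~\ref{proofmain}.

\subsection{}\label{thmmain}
\begin{thm}
Let $Z\subset X$ be non-empty, closed and $G_0$-stable. Let $f=\sum_A\theta^c_Af_A$ be a separated presentation of $f\in\bK$. The following conditions are equivalent:
\begin{enumerate}
\item $f\in\bK(Z)$;
\item $f$ lies in the $\fsl(\infty)$-module generated by the fractions $\kw(\nu,S)$ such that $(|S|,\at\nu)\in P(Z)$;
\item $\tr_Bf_A=0$ whenever $(|A|,|A|+|B|)\notin P(Z)$.
\end{enumerate}
\end{thm}

The proof rests on a lower and an upper bound for $\bK(Z)$.

\subsubsection{}\label{proplower}
\begin{prop}
If $Z$ is as in Theorem~\ref{thmmain}, then $\bK(Z)$ contains each regular fraction whose type lies in $P(Z)$.
\end{prop}
\begin{proof}
Let $\kw(\nu,S)$ be regular of type $(s,r)$ and let $p,q$ be as in~(\ref{run}). Among the $\varepsilon_i$ not covered by $S$ there are exactly $m-r$ whose label differs from the labels at all uncovered $\delta_j$. Call these vertices free. Consider the bases
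$$\Sigma_1:=\varepsilon^p\,\delta^{n-s}\,\varepsilon^{m-r}\,(\varepsilon\delta)^s\,\varepsilon^q,\qquad
\Sigma_2:=\varepsilon^p\,\varepsilon^{m-r}\,\delta^{n-s}\,(\varepsilon\delta)^s\,\varepsilon^q.$$
By Proposition~\ref{propW} we may assume that $S$ consists of the $s$ pairs $(\varepsilon\delta)$ and that the free vertices form the block $\varepsilon^{m-r}$. One passes from $\Sigma_1$ to $\Sigma_2$ by odd reflections in roots which join a free vertex to an uncovered $\delta_j$. So~(\ref{oddrefl}) gives
$$M:=M_{\Sigma_1}(\nu,S)\cong M_{\Sigma_2}(\nu,S).$$

Take $x\in X_M\cap X_{p',q'}$. By~\ref{DSfacts}~(ii), $x$ lies in both parabolic subalgebras. A root $\varepsilon_i-\delta_j$ of the first one satisfies $i\leq p$ or $j>n-s$. Hence the $\fg_1$-component of $x$ is supported on the union of $p$ rows and $s$ columns, and $p'\leq p+s$. A root $\delta_j-\varepsilon_i$ of the second one satisfies $i>m-q-s$, so $q'\leq q+s$. Moreover $p'+q'\leq r$ by~\ref{DSfacts}~(iv).

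For $u:=\max(0,p'-p)$ these inequalities give $u\leq s$, $p'\leq p+u$ and $q'\leq q+s-u$. Thus $x$ lies in the closure of $X_{p+u,q+s-u}$, which is contained in $Z$. We conclude that $X_M\subset Z$, and the assertion follows from~(\ref{indclass}).
\end{proof}

\subsubsection{}\label{propupper}
\begin{prop}
Let $Z\subset X$ be any $G_0$-stable subset containing $0$, and let $f=\sum_A\theta^c_Af_A$ be a separated presentation of $f\in\bK(Z)$. Assume that $A,B$ satisfy $\tr_Bf_A\neq 0$ and
\begin{equation}\label{extremal}
\tr_{B'}f_{A'}=0\quad\text{whenever }\ A'\supsetneq A\ \text{ and }\ |A'|+|B'|\geq|A|+|B|.
\end{equation}
Then $(|A|,|A|+|B|)\in P(Z)$.
\end{prop}

We postpone the proof to Section~\ref{sec:upper}.

\subsection{Proof of Theorem~\ref{thmmain}}\label{proofmain}
Suppose that (i) holds and (iii) fails. Choose a pair $A,B$ violating (iii) with $|A|$ as large as possible. If $A',B'$ are as in~(\ref{extremal}), then $(|A'|,|A'|+|B'|)\notin P(Z)$ by~(\ref{ideal}), so $\tr_{B'}f_{A'}=0$ by the choice of $A$. Proposition~\ref{propupper} now gives a contradiction. Hence (i) implies (iii).

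Assume (iii). If $f_A\neq 0$, then $(|A|,|A|)\in P(Z)$. Let $b$ be maximal with $(|A|,|A|+b)\in P(Z)$. By Lemma~\ref{lemgen} and~(\ref{ideal}), $\theta_A^cf_A$ lies in the module generated by the regular fractions with types in $P(Z)$. This gives (ii) and, by Proposition~\ref{proplower}, also (i).

To deduce (i) from (ii) it is now enough to check (iii) for a single fraction $f=\kw(\nu,S)$ with $(|S|,\at\nu)\in P(Z)$. By~(\ref{cutoff}), $f_A\neq 0$ forces $A\subset S$, and $f_A$ has the same $\fsl(\infty)$-weight as $e^\nu$. If $\tr_Bf_A\neq 0$, then this weight occurs in $\bT_{A\cup B}$, and a comparison of norms gives $|A|+|B|\leq\at\nu$. By~(\ref{ideal}) we get $(|A|,|A|+|B|)\in P(Z)$. \qed

\section{Proof of Proposition~\ref{propupper}}\label{sec:upper}

\subsection{The functional $\Phi$}
Set $S:=A\cup B$. The group $W$ preserves $\bK(Z)$ and maps separated presentations to separated presentations. So we may assume that $S$ is contained in a base $\Sigma'$. Choose a linear function $\htt$ on $\fh^*$ which equals $0$ on $S$ and $1$ on $\Sigma'\setminus S$. It is positive on each positive root of $\Sigma'$ outside $S$.

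Fix a monomial $e^\mu\in\bT_S$ which occurs in $\tr_Bf_A$. Then $(\mu|S)=0$, and the labels of $\mu$ at the vertices not covered by $S$ are greater than $c$.

For $g\in\bK$ take the $\Sigma'$-expansion of $g\cdot\prod_{\beta\in S}(1-e^{-\beta})$, and write its part supported on $\mu+\Z S$ as $e^\mu\psi_g$. Here $\psi_g$ is a series in the variables $t_\beta:=e^\beta$, $\beta\in S$. We will see in~\ref{lemzero} that it is a Laurent polynomial. Set
$$\Phi(g):=\Bigl(\prod_{\beta\in B}\frac{\partial}{\partial t_\beta}\Bigr)\psi_g\ \Big|_{\,t=1},$$
where $t=1$ means that $t_\beta=1$ for all $\beta\in S$. Proposition~\ref{propupper} follows from the next two lemmas, since $f$ is a linear combination of classes $[M]$ with $X_M\subset Z$.

\subsection{}\label{lemzero}
\begin{lem}
For each $M\in\cO$ the series $\psi_{[M]}$ is a Laurent polynomial. If $X_M\subset Z$ and $\Phi([M])\neq 0$, then $(|A|,|S|)\in P(Z)$.
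\end{lem}
\begin{proof}
Let $\fu^-$ be the sum of the root spaces on which $\htt$ is negative. It is stable under $\fh$ and $\fg_{\pm\beta}$, $\beta\in S$. Denote by $\Lambda^i(\fu^-)$ its exterior powers in the super sense. Writing $D$ in terms of $\Sigma'$ we obtain
$$[M]\cdot\prod_{\beta\in S}(1-e^{-\beta})=\pm\,e^{\rho'}\sum_{i\geq 0}(-1)^i\sch\bigl(M\otimes\Lambda^i(\fu^-)\bigr).$$
Let $N_i$ be the sum of the weight spaces of $M\otimes\Lambda^i(\fu^-)$ with weights in $\mu-\rho'+\Z S$. The weights of $M$ lie in finitely many sets $\lambda-\N\Delta_0^+$, and $\htt$ is positive on $\Delta_0^+$. Hence each $N_i$ is finite-dimensional and $N_i=0$ for $i\gg 0$. Grade $N_i$ by $\Z S$, placing the weight $\mu-\rho'$ in degree zero. In the notation of~\ref{appnot} one has $\psi_{[M]}=\pm\sum_i(-1)^i\psi(N_i)$. This proves the first assertion.

Choose non-zero $x_\beta^\pm\in\fg_{\pm\beta}$. Since $(\mu-\rho'|S)=0$, the elements $[x^+_\beta,x^-_\beta]$ annihilate $N_i$. Thus $N_i$ is a graded module over the exterior algebra on the $x^\pm_\beta$, $\beta\in S$.

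Assume that $\Phi([M])\neq 0$. Then Lemma~\ref{lemext} applies to some $N_i$. It provides signs $\sigma_\beta$, $\beta\in B$, such that for every choice of the signs $\sigma_\beta$, $\beta\in A$, the element $x^\sigma=\sum_{\beta\in S}x_\beta^{\sigma_\beta}$ satisfies $\DS_{x^\sigma}(N_i)\neq 0$. By~\ref{DSfacts}~(i) all these $x^\sigma$ lie in $X_M$, and hence in $Z$. Let $p$ and $q$ be the numbers of plus and minus signs on $B$. The $x^\sigma$ represent all the orbits $X_{p+u,q+|A|-u}$ with $0\leq u\leq|A|$. So~(\ref{run}) holds for $s=|A|$, $r=|S|$.
\end{proof}

\subsection{}\label{lemnonzero}
\begin{lem}
The number $\Phi(f)$ is the coefficient of $e^\mu$ in $\tr_Bf_A$. In particular, $\Phi(f)\neq 0$.
\end{lem}
\begin{proof}
We compute $\Phi(g)$ for $g:=\theta^c_{A'}f_{A'}$, where $A'$ is an arbitrary iso-set. Consider the graph on all the vertices with the set of edges $A'\cup S$. A connected component of this graph is either an edge from $A'\cap S$, or a cycle, or a path (possibly a single vertex). In the last two cases the edges belong alternately to $A'\setminus S$ and to $S\setminus A'$.

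Let $e^\kappa$ be a monomial in the $\Sigma'$-expansion of $g$ with $\kappa\in\mu+\Z S$. By~(\ref{thetaexp}) the labels of $\kappa$ are constant on each component. At the vertices not covered by $S$ they agree with the labels of $\mu$. The exponent of $t_\beta$ in $e^{\kappa-\mu}$ is the label at the ends of $\beta$. We may assume that such a monomial exists, since otherwise $\psi_g=0$.

In a cycle, the sum of the edges from $A'$ equals the sum of the edges from $S$, so $\htt$ vanishes on it. Therefore a cycle contains an edge from $A'$ which is positive for $\Sigma'$ and another one which is negative. By~(\ref{thetaexp}) its label would be both at most $c$ and greater than $c$. Hence there are no cycles.

An end of a path is either not covered by $A'$, and then its label occurs in $f_{A'}$, or not covered by $S$, and then its label is a label of $\mu$. So the label of a path is greater than $c$ and takes finitely many values. It follows that all edges of $A'\setminus S$ are negative for $\Sigma'$ and that
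$$\psi_g=\prod_{\beta\in S\cap A'}t_\beta^{\,c}\cdot\prod_{\beta\in S\setminus A'}(1-t_\beta^{-1})\cdot\varphi,$$
where $\varphi$ is a Laurent polynomial in the $t_\beta$, $\beta\in S\setminus A'$. If $A\not\subset A'$, one of the factors $1-t_\beta^{-1}$ is not differentiated, and $\Phi(g)=0$. If $A\subset A'$, then $\Phi(g)=c^{|B\cap A'|}\varphi(1)$.

Let us find $\varphi(1)$. Call a path \emph{inner} if its first and last edges lie in $S$. The ends of an inner path are some $\varepsilon_i$ and some $\delta_j$, and they are not covered by $A'$. The corresponding roots $\varepsilon_i-\delta_j$ form an iso-set $B'$. Every other path contains a vertex not covered by $S$, so its label is prescribed by $\mu$. The label of an inner path may be any integer greater than $c$, and setting $t=1$ amounts to the summation over these labels. Thus $\varphi(1)$ is, up to sign, a coefficient of $\tr_{B'}f_{A'}$.

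An inner path has one more edge from $S$ than from $A'$. Every other component has at most as many edges from $S$ as from $A'$. Hence $|A'|+|B'|\geq|S|$, and~(\ref{extremal}) gives $\Phi(g)=0$ for $A'\supsetneq A$. For $A'=A$ one has $B'=B$, and $\Phi(g)=\varphi(1)$ is the coefficient of $e^\mu$ in $\tr_Bf_A$.
\end{proof}

\section{The socle filtration and the tensor filtration}\label{sec:filt}

\subsection{The filtration by tails}
Let $\bF^k$ be the span of the Kac--Wakimoto fractions with tail at most $k$. By~(\ref{cutoff}) and Theorem~\ref{thmspan} one has $\bF^k=\bigoplus_{|A|\leq k}\theta^c_A\bT_A$ for each $c$. By~(\ref{cut}), $\bF^k$ is the common kernel of the maps $\res_A$ with $|A|=k+1$.

\subsubsection{}\label{lemfilt}
\begin{lem}
\begin{enumerate}
\item The module $\soc^k\bK$ is generated by the fractions $\kw(\nu,S)$ with $\at\nu\leq k$.
\item One has $\tens^k\bK=\bF^k$.
\end{enumerate}
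\end{lem}
\begin{proof}
Assertion (i) is a reformulation of an observation in~\cite{HPS}. The fractions are weight vectors and span $\bK$. So those with $\at\nu\leq k$ span the weight spaces of norm at least $m+n-2k$. Let $\mathbf N$ be the submodule which they generate. By~\ref{traceless} and~\ref{filtrations}, $\bK/\soc^k\bK$ has no weights of such norm, whence $\mathbf N\subset\soc^k\bK$. Each composition factor of $\soc^k\bK$ has a weight of such norm, whence $\soc^k\bK/\mathbf N=0$.

For (ii) note that $E_{ab}\theta^c_\beta\in\C\,v_a\otimes w_b$ for $a\neq b$, and that $E_{ab}\theta^c_\beta=v_a\otimes w_b$ if $b\leq c<a$. The first fact shows that $\bF^k$ is a submodule and that $\bF^k/\bF^{k-1}\cong\bigoplus_{|A|=k}\bT_A$ is a tensor module.

Take $f\notin\bF^k$ with a separated presentation $f=\sum\theta^c_Af_A$. Let $b\leq c$, and let $a>c$ exceed all labels occurring in the $f_A$. Then
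$$E_{ab}f=\sum_A\sum_{\beta\in A}\theta^c_{A\setminus\{\beta\}}\cdot(v_a\otimes w_b)_\beta\cdot f_A,$$
where $(v_a\otimes w_b)_\beta$ is placed at the ends of $\beta$. The positions of $v_a$ and $w_b$ in the tensor $(v_a\otimes w_b)_\beta f_A$ determine $\beta$. So, by the uniqueness in Theorem~\ref{thmspan}, there are no cancellations in this sum. As $f_A\neq 0$ for some $A$ with $|A|>k$, we get $E_{ab}f\notin\bF^{k-1}$ for all $a\gg 0$ and $b\ll 0$. On the other hand, a vector of a tensor module is annihilated by all $E_{ab}$ with $a,b$ outside a finite set. Hence $\bF^k/\bF^{k-1}$ is the largest tensor submodule of $\bK/\bF^{k-1}$, and (ii) follows by induction on $k$.
\end{proof}

\subsection{}\label{thmHPS}
\begin{thm}[the Hoyt--Penkov--Serganova conjecture]
For each $k\geq 0$ one has
$$\bK(Z_k)=\soc^k\bK,\qquad\bK(Z_k^-)=\tens^k\bK.$$
\end{thm}
\begin{proof}
The set $Z_k$ is closed, and $P(Z_k)$ consists of all types $(s,r)$ with $r\leq k$. The first equality follows from Theorem~\ref{thmmain} and Lemma~\ref{lemfilt}~(i).

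Let $Z'$ be the union of the orbits $X_{p,q}$ with $q\leq k$. It is closed, it is contained in $Z_k^-$, and $P(Z')$ consists of all types $(s,r)$ with $s\leq k$. By Theorem~\ref{thmmain}, $\bF^k=\bK(Z')\subset\bK(Z_k^-)$.

Conversely, take a separated presentation of a non-zero $f\in\bK(Z_k^-)$. Let $A$ be of the largest cardinality $s$ such that $f_A\neq 0$. Proposition~\ref{propupper} with $B=\emptyset$ shows that $Z_k^-$ contains all orbits of rank $s$. One of them is $X_{0,s}\subset\fg_{-1}$, so $s\leq k$ and $f\in\bF^k$. It remains to apply Lemma~\ref{lemfilt}~(ii).
\end{proof}

\subsubsection{}\label{corpar}
\begin{cor}
Let $\fl$ be a standard Levi subalgebra of $\fg_0$.
\begin{enumerate}
\item If $Z$ is as in Theorem~\ref{thmmain}, then the $\fsl(\infty)$-module $\bK^\fl(Z)$ is generated by the sums $\jJ_\fl\kw(\nu,S)$ with $(|S|,\at\nu)\in P(Z)$.
\item One has $\bK^\fl(Z_k)=\soc^k\bK^\fl$ and $\bK^\fl(Z_k^-)=\tens^k\bK^\fl$.
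\end{enumerate}
\end{cor}
\begin{proof}
The operator $\jJ_\fl$ commutes with $\fsl(\infty)$, so (i) follows from Proposition~\ref{proppar} and Theorem~\ref{thmmain}. The socle and the tensor filtrations of a submodule are obtained by intersecting it with those of the ambient module. Hence (ii) follows from Proposition~\ref{proppar} and Theorem~\ref{thmHPS}.
\end{proof}

\subsubsection{Remark}
For $\fl=\fg_0$ assertion (ii) is the finite-dimensional version of~(\ref{HPSconj}). In this case the generators in (i) are the super versions of the Kac--Wakimoto terms of~\cite{GH}.

\subsection{Examples}
By Theorem~\ref{thmmain}~(iii), a regular fraction $\theta_A^ce^\mu$ with $e^\mu\in\bT_A$ involving only labels greater than $c$ lies in $\bK(Z)$ exactly when its type lies in $P(Z)$. Thus for closed $Z$ the module $\bK(Z)$ and the set $P(Z)$ determine each other.

\subsubsection{Case $\fgl(1|1)$}
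Here $\bK=(\bV\otimes\bV_*)\oplus\C\theta^0_\beta$, and $X$ is the union of two lines. For $Z=\{0\}$ we obtain the traceless tensors, which form the span of the projective modules. Each of the two lines gives $\bV\otimes\bV_*$, the span of the Kac modules. Their union gives $\bK$. So $\bK(Z\cup Z')$ can be larger than $\bK(Z)+\bK(Z')$.

\subsubsection{Case $\fgl(2|2)$}
The closed sets $Z$ give seven submodules. We list one or two sets for each of them.
$$\begin{array}{l|l|l}
Z\text{ is the closure of}&\text{maximal elements of }P(Z)&\bK(Z)\\ \hline
X_{0,0}&(0,0)&\soc^0\bK\\
X_{1,0}&(0,1)&\soc^1\bK\cap\tens^0\bK\\
X_{1,0}\cup X_{0,1}&(1,1)&\soc^1\bK\\
X_{2,0}&(0,2)&\tens^0\bK\\
X_{1,1}\ \text{ or }\ X_{2,0}\cup X_{0,2}&(1,1),\ (0,2)&\soc^1\bK+\tens^0\bK\\
X_{2,0}\cup X_{1,1}&(1,2)&\tens^1\bK\\
X_{2,0}\cup X_{1,1}\cup X_{0,2}&(2,2)&\bK
\end{array}$$
The fifth and the sixth rows show that $\bK(Z)$ depends on which orbits of a given rank lie in $Z$, and not only on their number.

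\appendix

\section{Graded modules over an exterior algebra}\label{sec:app}
The argument below is a multigraded form of the standard relation between rank varieties and cohomological supports, see~\cite{AAH}.

\subsection{Notation}\label{appnot}
Let $S$ be a finite set. Consider the exterior algebra on the odd generators $x_\beta^+,x_\beta^-$ ($\beta\in S$), graded by the free abelian group $\Z S$ with $\deg x^\pm_\beta=\pm\beta$. For a finite-dimensional graded supermodule $N$ we set
$$\psi(N):=\sum_{d\in\Z S}\operatorname{sdim}N_d\cdot t^d\in\Z[t_\beta^{\pm1}\,|\ \beta\in S].$$
For $\sigma\in\{+,-\}^S$ we set $x^\sigma:=\sum_{\beta\in S}x_\beta^{\sigma_\beta}$.

\subsection{}\label{lemext}
\begin{lem}
Let $B\subset S$, and assume that $\bigl(\prod_{\beta\in B}\partial/\partial t_\beta\bigr)\psi(N)$ does not vanish at $t=1$. Then there are signs $\sigma_\beta$, $\beta\in B$, such that $\DS_{x^\sigma}(N)\neq 0$ for each extension $\sigma$ of these signs to $S$.
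\end{lem}
\begin{proof}
Let $R=\C[\xi_\beta^+,\xi_\beta^-\,|\ \beta\in S]$ be the ring of polynomial functions on the span of the generators, with $\deg\xi^\pm_\beta=\mp\beta$. For a finitely generated graded $R$-module $E$ let $\chi(E)$ be the alternating sum of the graded dimensions of the spaces $\Tor_i^R(E,\C)$. It is a Laurent polynomial, it is additive on exact sequences, and $\chi(R)=1$.

The operator $d:=\sum\xi_\beta^\pm\otimes x_\beta^\pm$ on $R\otimes N$ is odd, has degree zero, and satisfies $d^2=0$. Let $H=H_{\bar0}\oplus H_{\bar1}$ be its homology. By additivity
$$\psi(N)=\chi(H_{\bar0})-\chi(H_{\bar1}).$$
Filter $H_{\bar0}$ and $H_{\bar1}$ by graded submodules whose quotients are shifts of modules $R/\fp$ with $\fp$ prime. For one of these quotients $E$, the derivative in the statement, applied to $\chi(E)$, is non-zero at $t=1$. Let $\fp$ be the corresponding prime ideal.

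Computing $\Tor$ by the Koszul complex we see that $\chi(E)$ is divisible by the product of the factors $1-t_\beta^{\mp1}$ over all variables $\xi^\pm_\beta\in\fp$. Consequently $\fp$ contains no variable $\xi_\beta^\pm$ with $\beta\notin B$, and at most one of $\xi^+_\beta,\xi^-_\beta$ for each $\beta\in B$. For $\beta\in B$ choose $\sigma_\beta$ with $\xi_\beta^{\sigma_\beta}\notin\fp$, and let $\sigma$ be any extension to $S$. Then $\prod_{\beta\in S}\xi_\beta^{\sigma_\beta}\notin\fp$. Hence $\supp H$ contains a point
$$\sum_{\beta\in S}\bigl(a_\beta x_\beta^{\sigma_\beta}+b_\beta x_\beta^{-\sigma_\beta}\bigr)\quad\text{with all }a_\beta\neq 0.$$

The module $H$ is graded both by $\Z S$ and by the polynomial degree. So the closed set $\supp H$ is stable under the torus $(\C^*)^S$ and under dilations. It therefore contains $\sum_\beta(x_\beta^{\sigma_\beta}+\tau^2a_\beta b_\beta x_\beta^{-\sigma_\beta})$ for all $\tau\neq 0$. Letting $\tau\to 0$ we obtain $x^\sigma\in\supp H$.

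Suppose that $\DS_{x^\sigma}(N)=0$. Then $x^\sigma h+hx^\sigma=1$ for some linear operator $h$ on $N$. The endomorphism $dh+hd$ of $R\otimes N$ commutes with $d$, induces zero on $H$, and is invertible in a neighbourhood of $x^\sigma$. This contradicts $x^\sigma\in\supp H$.
\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[AS]{AS} H.~H.~Andersen, C.~Stroppel, \emph{Twisting functors on $\mathcal O$}, Represent. Theory \textbf{7} (2003), 681--699.

\bibitem[AAH]{AAH} A.~Aramova, L.~Avramov, J.~Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 579--594.

\bibitem[B]{B} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc. \textbf{16} (2003), 185--231.

\bibitem[CM]{CM} K.~Coulembier, V.~Mazorchuk, \emph{Primitive ideals, twisting functors and star actions for classical Lie superalgebras}, J. Reine Angew. Math. \textbf{718} (2016), 207--253.

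\bibitem[CS]{CS} K.~Coulembier, V.~Serganova, \emph{Homological invariants in category $\mathcal O$ for the general linear superalgebra}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7961--7997.

\bibitem[DPS]{DPS} E.~Dan-Cohen, I.~Penkov, V.~Serganova, \emph{A Koszul category of representations of finitary Lie algebras}, Adv. Math. \textbf{289} (2016), 250--278.

\bibitem[DS]{DS} M.~Duflo, V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[DV]{DV} M.~Duflo, M.~Vergne, \emph{Sur le foncteur de Zuckerman}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 467--469.

\bibitem[EW]{EW} T.~Enright, N.~Wallach, \emph{Notes on homological algebra and representations of Lie algebras}, Duke Math. J. \textbf{47} (1980), 1--15.

\bibitem[GH]{GH} M.~Gorelik, Th.~Heidersdorf, \emph{Gruson--Serganova character formulas and the Duflo--Serganova cohomology functor}, arXiv preprint (2021).

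\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, J. Indian Inst. Sci. \textbf{102} (2022), 961--1000.

\bibitem[GS]{GS} C.~Gruson, V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. Lond. Math. Soc. \textbf{101} (2010), 852--892.

\bibitem[HPS]{HPS} C.~Hoyt, I.~Penkov, V.~Serganova, \emph{Integrable $\mathfrak{sl}(\infty)$-modules and category $\mathcal O$ for $\mathfrak{gl}(m|n)$}, J. Lond. Math. Soc. \textbf{99} (2019), 403--427.

\bibitem[HR]{HR} C.~Hoyt, S.~Reif, \emph{Grothendieck rings for Lie superalgebras and the Duflo--Serganova functor}, Algebra Number Theory \textbf{12} (2018), 2167--2184.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.

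\bibitem[KW]{KW} V.~Kac, M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, in: Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 415--456.

\bibitem[Mu]{Mu} I.~M.~Musson, \emph{\v Sapovalov elements and the Jantzen sum formula for contragredient Lie superalgebras}, arXiv preprint (2017).

\bibitem[PS]{PS} I.~Penkov, K.~Styrkas, \emph{Tensor representations of classical locally finite Lie algebras}, in: Developments and trends in infinite-dimensional Lie theory, Progr. Math. \textbf{288}, Birkh\"auser, 2011, 127--150.

\bibitem[SV]{SV} A.~N.~Sergeev, A.~P.~Veselov, \emph{Grothendieck rings of basic classical Lie superalgebras}, Ann. of Math. \textbf{173} (2011), 663--703.

\end{thebibliography}

\end{document}
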